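\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Kolmogorov condition and steepness]{Kolmogorov condition and steepness for algebraically integrable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


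\begin{abstract}
We compute the generic rank of the frequency map of every algebraically completely integrable system: it is the number of moduli of the complexified flows. If the complex invariant tori have maximal variation, then a single non-resonant torus implies the Kolmogorov and isoenergetic conditions almost everywhere in phase space, and steepness outside an algebraic hypersurface. The same conclusions hold as soon as the system has one nondegenerate equilibrium, of any type.
\end{abstract}

\maketitle

\section{Introduction}

The two main theorems on small perturbations of an integrable Hamiltonian $H(I_1,\dots,I_n)$ both require something of $H$. The KAM theorem (see \cite{AKN}) requires the Kolmogorov condition $\det(\partial^2H/\partial I_i\partial I_j)\neq0$, or its isoenergetic variant. Nekhoroshev's theorem \cite{Nekhoroshev} on stability over exponentially long times requires that $H$ be steep. A generic function has these properties. But the integrable systems of mechanics are not generic, and their actions are transcendental functions of the first integrals, so the properties are hard to test. Zung \cite{Zung} records the expectation that non-resonant integrable systems should nevertheless satisfy the Kolmogorov condition in general.

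In this paper we determine exactly when this is so for algebraically completely integrable (a.c.i.) systems. These are the systems whose general complex level sets are open parts of abelian varieties, on which the flows are linear. They include the Neumann system, the periodic Toda lattices, and the tops of Kovalevskaya, Clebsch and Manakov. We prove that almost everywhere in phase space
\begin{equation}\label{eqn:Rank}
\rank\left(\partial^2H/\partial I_i\partial I_j\right)=\var(H).
\end{equation}
Here $\var(H)$ is the number of moduli of the pairs formed by the Zariski closure of a general trajectory and the Hamiltonian vector field on it. So the frequencies stay constant along a general curve of Liouville tori only when the corresponding complex flows are all isomorphic. The right-hand side of (\ref{eqn:Rank}) is an algebraic invariant. In particular, the rank is the same for all families of Liouville tori and for all real forms of the system.

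Suppose that the abelian varieties depend on $n$ moduli, which is the largest possible number. Then we obtain the expected statement, and more: if one Liouville torus is non-resonant, then $H$ satisfies the Kolmogorov and isoenergetic conditions almost everywhere, and $H$ is steep at every torus outside an algebraic hypersurface. Thus both KAM theory and Nekhoroshev theory apply near almost every torus. Moreover, these hypotheses can be read off from one singular point. They hold whenever the system has a nondegenerate equilibrium, which may be elliptic, hyperbolic, focus-focus, of mixed type, or not even real. No Abelian integral and no Birkhoff coefficient has to be computed.

Earlier results are of two kinds. Some treat one system by a detailed study of its periods: the spherical pendulum \cite{Horozov}, the finite-gap solutions of KdV (Krichever, see \cite{BK}), or the periodic Toda Hamiltonian, which is convex \cite{HK2}. Others extract the twist from the logarithmic terms of the actions near an unstable singular fiber: Kn\"orrer \cite{Knorrer} and Zung \cite{Zung} for hyperbolic fibers, Rink \cite{Rink} and Dullin and Vu Ngoc \cite{DV} for focus-focus fibers, and Biasco and Chierchia \cite{BC} for the separatrices created at simple resonances. Results of the second kind do not need algebraicity, but they only reach the families of tori adjacent to the singular fiber. For steepness, the usual tools are convexity and conditions on the jets of $H$ in action variables (see \cite{Barbieri}). We know of no earlier criterion which covers a general class of integrable systems without computing these jets.

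Our proof has three steps. First, the monodromy group of an a.c.i.\ system is, up to finite index, Zariski dense in a product of full symplectic groups. For Lagrangian fibrations of compact symplectic varieties the monodromy was studied by Varvak \cite{Varvak1,Varvak2}; we give a short argument which needs no compactness. Second, a failure of any of the three conditions produces curves of critical points in action space. If such curves are Zariski dense, then they persist when the cycles defining the actions are moved by a normal subgroup of the complex monodromy group. This is an Ax--Schanuel type statement, and we prove it by the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Third, differentiating the critical value with respect to the cycles gives a conservation law along each curve, and this law forces the abelian varieties to be constant along it. Formula (\ref{eqn:Rank}) is analogous to the results of Andr\'e, Corvaja and Zannier \cite{ACZ} and Gao \cite{Gao} on the rank of the Betti map of an algebraic section of an abelian scheme; see \cite{Voisin,AC} for Lagrangian fibrations. Those results do not apply here, because the time-one map of the flow is a transcendental section.

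The method also covers some systems which are not a.c.i., such as the geodesic flow on an ellipsoid of any dimension. It does not cover, in its present form, systems whose complex fibers are generalized Jacobians, such as the spherical pendulum. It also gives no explicit equation for the exceptional hypersurface and no bound on the steepness indices.

Section 2 contains the definitions and the precise statements. Section 3 proves the lemma on flat connections, Section 4 determines the monodromy, and Section 5 studies the curves of critical points. The theorems are proved in Sections 6 and 7, and Section 8 gives examples.

\section{Algebraically integrable systems}

Let $(M,\omega)$ be a smooth irreducible complex algebraic symplectic variety of dimension $2n$. Let ${\bf F}=(F_1,\dots,F_n):M\to\bbC^n$ be given by independent regular functions in involution, and let $H$ be a non-constant regular function which commutes with them. We assume that the system is \emph{a.c.i.}\ (see \cite{AMV}), in the following sense:

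\smallskip
1) There is a dense Zariski open set $B_0\subset\bbC^n$ over which ${\bf F}$ is a submersion and factors as ${\bf F}^{-1}(B_0)\subset X\to B\to B_0$. Here $B\to B_0$ is finite \'etale, $X\to B$ is a smooth projective family of abelian varieties (with no marked origin), and ${\bf F}^{-1}(B_0)$ is a dense Zariski open subset of $X$. The Hamiltonian vector fields of the $F_i$ are translation invariant on the fibers $X_b$.
\smallskip

We regard $H$ as a function on $B$. We are free to shrink $B$ and to replace it by a finite \'etale cover. Let $\cA\to B$ be the abelian scheme of translations of the fibers. Taking Hamiltonian vector fields identifies $T_b^*B$ with the Lie algebra of $\cA_b$. The spaces $H_1(\cA_b,\bbC)$ form an algebraic vector bundle $\cV$ with the Gauss--Manin connection $\nabla$. Over a small open subset of $B$ we identify all its fibers with one vector space $V$, whose elements we call \emph{cycles}. The projection of homology to the Lie algebra is a surjective algebraic bundle map
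$$q:\cV\to T^*B.$$
Its kernel $K_b\subset V$ is the Hodge subspace, and $V=K_b\oplus\overline K_b$. The polarization is a rational symplectic form $\langle\,,\rangle$ on $V$. The subspace $K_b$ is Lagrangian, and one of $\pm i\langle\kappa,\bar\kappa\rangle$ is a positive Hermitian form on it.

For a constant cycle $\gamma$, the 1-form $q(\gamma)$ is closed: up to sign it is the differential of the symplectic area swept out by $\gamma$. Its local primitives are the \emph{action functions} of $\gamma$. The map $b\mapsto K_b$ is the \emph{period map}. The system has \emph{maximal variation} if this map has generic rank $n$, that is, if the $\cA_b$ depend on $n$ moduli.

Let $\cA_H\subset\cA$ be the smallest abelian subscheme, over any finite cover, whose Lie algebra contains $dH$. For very general $b$, its orbits in $X_b$ are the Zariski closures of the trajectories of $H$. Let $V_H\subset V$ be its homology. The pair $(\cA_{H,b},dH(b))$ is determined, together with a marking of its homology, by the affine subspace
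$$E_b=\{\gamma\in V_H:\ q_b(\gamma)=dH(b)\},$$
which is a translate of $K_b\cap V_H$. We define $\var(H)$ to be the generic rank of the map $b\mapsto E_b$. It is the number of moduli of these pairs.

\smallskip
2) $M$, $\omega$, ${\bf F}$ and $H$ are defined over $\bbR$.
\smallskip

A \emph{Liouville torus} is then a compact connected component of a regular level of ${\bf F}$ in $M(\bbR)$. A \emph{family} is a connected component of the space of Liouville tori. For a torus over $b\in B$, let $L\subset V$ be the complex span of a basis $\gamma_1,\dots,\gamma_n$ of its homology. Then $q_b:L\to T_b^*B$ is an isomorphism, and the action variables satisfy $dI_j=q(\gamma_j)$. The \emph{frequency map} is $\nu=\sum(\partial H/\partial I_j)\gamma_j$, so that
\begin{equation}\label{eqn:Frequency}
\nu(b)\in L,\qquad q_b(\nu(b))=dH(b).
\end{equation}
These formulas extend $\nu$ holomorphically to the nearby complex points of $B$.

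The \emph{isoenergetic condition} says that $H$ and the direction of $\nu$ form local coordinates on the space of tori. For steepness we use only the following theorem of Niederman \cite{Niederman}: a real analytic function without critical points near a closed ball is steep on that ball if and only if its restriction to every proper affine subspace has only isolated critical points.

\begin{thm}\label{thm:Main}
Consider a system satisfying conditions 1) and 2).

(i) On every family of Liouville tori, the rank of $(\partial^2H/\partial I_i\partial I_j)$ equals $\var(H)$ outside a proper analytic subset.

(ii) Assume that $\cA_H=\cA$ and that the map $b\mapsto(H(b),K_b)$ has generic rank $n$. Then there is an algebraic hypersurface $\Delta\subset\bbC^n$ such that $H$ is steep near every Liouville torus $T$ with ${\bf F}(T)\notin\Delta$. The isoenergetic condition holds on every family outside a proper analytic subset.
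\end{thm}

\begin{cor}\label{cor:Nonresonant}
Assume in addition that the system has maximal variation. If $\cA_H\neq\cA$, then all Liouville tori are resonant. If $\cA_H=\cA$, then the Kolmogorov and isoenergetic conditions hold on every family outside a proper analytic subset, and $H$ is steep outside an algebraic hypersurface.
\end{cor}

Some assumption on the variation is needed. A generic linear function of the momenta on the cotangent bundle of a real abelian variety is non-resonant, and it has $\var(H)=0$.

The next condition concerns a single point, which need not be real.

\smallskip
3) There are a point $p\in M$ and holomorphic Darboux coordinates $(x_j,y_j)$ centered at $p$ in which all the $F_i$ are functions of the products $f_j=x_jy_j$. The linear part of the Hamiltonian vector field of $H$ at $p$ is invertible.
\smallskip

The first half of 3) holds at every nondegenerate fixed point of ${\bf F}$, whatever its Williamson type, by Vey's theorem \cite{Vey}. By Ito's theorem \cite{Ito}, all of 3) holds at every equilibrium of $H$ whose eigenvalues $\pm\lambda_j$ have $\lambda_1,\dots,\lambda_n$ independent over $\bbQ$.

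\begin{thm}\label{thm:Equilibrium}
A system satisfying conditions 1) and 3) has maximal variation, and $\cA_H=\cA$. Hence, if 2) holds as well, the Kolmogorov and isoenergetic conditions hold almost everywhere on every family of Liouville tori, and $H$ is steep outside an algebraic hypersurface.
\end{thm}

Finally, condition 1) can be dropped if the monodromy is known to be large. Consider a real integrable system with the following property:

\smallskip
4) The general Liouville tori are locally parametrized by the real points of a smooth irreducible $n$-dimensional variety $B$, and $H$ is a non-constant regular function on $B$. There is an abelian scheme $\cA\to B$ of relative dimension $g\geq n$ whose monodromy is Zariski dense in $Sp(2g)$. There is a surjective algebraic bundle map $q$ from its homology bundle $\cV$ to $T^*B$, which takes constant cycles to closed forms. The action variables satisfy $dI_j=q(\gamma_j)$ for some cycles $\gamma_j$.
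\smallskip

The typical case is a separable system whose actions are periods of a differential without residues on a family of curves. We still write $K_b$ for the Hodge subspace, but it need no longer be the kernel of $q$.

\begin{thm}\label{thm:Separable}
Under condition 4), the period map is locally constant on the general fibers of the frequency map. In particular, maximal variation implies the Kolmogorov condition almost everywhere. If $b\mapsto(H(b),K_b)$ has generic rank $n$, then the isoenergetic condition holds almost everywhere, and $H$ is steep outside a proper algebraic subset of $B$.
\end{thm}

\section{A lemma on flat connections}

The \emph{monodromy algebra} of a flat bundle on a smooth irreducible variety is the Lie algebra of the Zariski closure of its monodromy group. It is unchanged under pull-back by a dominant morphism of such varieties, because the image of the fundamental group has finite index. The following lemma is a version in families of the Ax--Schanuel theorem of \cite{BCFN}, and its proof follows their idea.

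\begin{lem}\label{lem:AS}
Let $Z$ be a smooth irreducible variety, and let $(\cW,\nabla)$ be an algebraic flat vector bundle on $Z$ with monodromy algebra $\fg$. Let $\sigma$ be an algebraic section of $\cW$, and let $D$ be the kernel of $\nabla\sigma:TZ\to\cW$. There is a monodromy invariant ideal $\fn\subset\fg$ such that, for all $z$ in a dense Zariski open subset of $Z$:

(a) $\xi\sigma(z)$ lies in the image of $(\nabla\sigma)_z$ for every $\xi\in[\fn,\fn]$;

(b) there are a smooth irreducible variety $S$ and a morphism $S\to Z$ such that the pull-back of $\cW$ has monodromy algebra $\fn$, and $D_z$ is contained in the image of the tangent space of $S$ at some point over $z$.
\end{lem}

\begin{proof}
Shrink $Z$ so that $D$ has constant rank and $\cW=Z\times\bbC^r$, with $\nabla=d+A$. On the frame bundle $P=Z\times GL_r$, with tautological frame $\Phi$, put
$$\Omega=\Phi^{-1}(d\Phi+A\Phi),\qquad s=\Phi^{-1}\sigma.$$
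Then
\begin{equation}\label{eqn:Structure}
d\Omega+\Omega\wedge\Omega=0,\qquad\nabla\sigma=\Phi\,(ds+\Omega s).
\end{equation}
The distribution $\tilde D=\ker\Omega\cap\ker ds$ therefore projects isomorphically onto $D$.

The rational functions on $P$ killed by $\tilde D$ form a field $\mathbb K$. It is algebraically closed in $\bbC(P)$ and contains the components of $s$. Choose a dense Zariski open set $P^\circ\subset P$ and a smooth morphism $\rho:P^\circ\to Y$ with $\bbC(Y)=\mathbb K$. After shrinking, we may assume that $s$ is constant on the fibers of $\rho$ and that $\Omega$ has constant rank on $\ker d\rho$. We may also assume that $\rho$ is a topologically locally trivial fibration with connected fibers \cite{Verdier}. Note that $\tilde D\subset\ker d\rho$.

For $y\in P^\circ$ put $\fh_y=\Omega(\ker d_y\rho)\subset\mathfrak{gl}_r$. The flow of a local vector field in $\tilde D$ preserves $\rho$, and by (\ref{eqn:Structure}) it preserves $\Omega$. So $\fh_y$ is constant along $\tilde D$. The ratios of its Pl\"ucker coordinates thus belong to $\mathbb K$, and $\fh_y$ is a constant subspace $\fh$ on each fiber $S$ of $\rho$. On $S$, both $\Omega$ and $d\Omega$ take values in $\fh$, so (\ref{eqn:Structure}) shows that $\fh$ is a Lie algebra.

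Let $\fn$ be the monodromy algebra of $\cW$ on $S$. The image of $\pi_1(S)$ in $\pi_1(P^\circ)$ is the kernel of the map to $\pi_1(Y)$, and $\pi_1(P^\circ)$ maps onto $\pi_1(Z)$. So $\fn$ is a monodromy invariant ideal of $\fg$, independent of $S$. This proves (b).

In the frame $\Phi$ the connection on $S$ is $d+\Omega$. Hence its monodromy lies in the connected Lie group generated by $\fh$, and $\Phi^{-1}\fn\Phi$ lies in the algebraic hull of $\fh$. A Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{Borel}. So for $\xi\in[\fn,\fn]$ and $y\in S$ there is $\zeta\in T_yS$ with $\Omega(\zeta)=\Phi^{-1}\xi\Phi$. Since $ds(\zeta)=0$, formula (\ref{eqn:Structure}) gives $\nabla_\zeta\sigma=\xi\sigma$. This proves (a).
\end{proof}

\section{Monodromy of the action functions}

Let $G\subset Sp(V)$ be the Zariski closure of the monodromy group of $\cV$, and let $\fg$ be its Lie algebra. Passing to a finite cover, we assume that $G$ is connected. We use three theorems of Deligne, valid for any abelian scheme over a smooth variety. The group $G$ is semisimple \cite[4.2]{HodgeII}. The Hodge components of a global flat tensor are flat (the theorem of the fixed part \cite[4.1]{HodgeII}). The connection $\nabla$ has regular singularities, so that global flat tensors and flat subbundles are algebraic \cite{DeligneODE}.

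For $v\in T_bB$, let $\theta_v$ be the endomorphism of $V$ which vanishes on $\overline K_b$ and sends $\kappa\in K_b$ to the $\overline K_b$-component of $\nabla_v\kappa$. Here $\kappa$ is extended to a local section of $K$. Thus $\theta$ is the differential of the period map. We need two consequences of Deligne's theorems.

\smallskip
(H1) We have $\theta_v\in\fg$, and the circle group defining the Hodge structure at $b$ normalizes $G$. Indeed, the reductive group $G$ is the stabilizer of its invariant tensors. These are sums of flat tensors of pure Hodge type, and $\theta_v$ kills every such tensor.

\smallskip
(H2) If the monodromy algebra of the pull-back of $\cV$ to a smooth variety $S$ acts trivially on a subspace $W\subset V$, then $K\cap W$ is locally constant on $S$. This is the theorem of the fixed part on a finite cover of $S$.
\smallskip

For the rest of this section we assume condition 1). Write a local section of $K$ as $\kappa=\sum c_j\gamma_j$ with constant $\gamma_j$, and apply $d$ to $\sum c_jq(\gamma_j)=0$. This gives
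\begin{equation}\label{eqn:Symmetry}
q(\nabla_v\kappa)(w)=q(\nabla_w\kappa)(v)\qquad(v,w\in T_bB).
\end{equation}
Identify $K_b$ with $T_bB$ by $\kappa\mapsto\kappa^\sharp$, where $q(\gamma)(\kappa^\sharp)=\langle\gamma,\kappa\rangle$, and put
$$C(\kappa,\kappa',\kappa'')=\langle\theta_{\kappa^\sharp}\kappa',\kappa''\rangle.$$
This form is symmetric in $\kappa',\kappa''$ because $K$ is Lagrangian, and in $\kappa,\kappa''$ by (\ref{eqn:Symmetry}). It is the cubic of Donagi and Markman \cite{DM}.

\begin{prop}\label{prop:Monodromy}
There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$ into rational subvariations of Hodge structure such that the Hodge structure on $V_0$ is constant and
$$\fg=\fsp(V_1)\oplus\dots\oplus\fsp(V_m).$$
\end{prop}

\begin{proof}
For $u\in V$, let $T_u$ be the operator $\gamma\mapsto\langle\gamma,u\rangle u$. Under the usual isomorphism $\fsp(V)=S^2V$ it corresponds to $u^2$. Every element of rank one of $\fsp(V)$ has this form.

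\emph{Step 1: the symplectic factors.} This step is the argument of Kazhdan and Margulis, see \cite[\S5]{Weil}. Suppose that $T_u\in\fg$ with $u\neq0$, and let $U$ be the span of $Gu$. If $U'$ is a complementary submodule, then $T_uU'\subset U'\cap U=0$. So $U'$ is orthogonal to $u$, hence to $U$, and $U$ is symplectic. It follows that $\langle gu,g'u\rangle\neq0$ on a dense subset of $G\times G$. For such $g,g'$, the bracket $[T_{gu},T_{g'u}]$ is a non-zero multiple of $(gu)(g'u)\in S^2U$. These products span $S^2U$, so $\fsp(U)\subset\fg$.

Two distinct subspaces $U$ obtained in this way are irreducible, so they meet in $0$, and they are orthogonal by the same argument. Call these subspaces $V_1,\dots,V_m$, and let $V_0$ be the orthogonal complement of their sum. Then $\fg=\fg_0\oplus\bigoplus_{i\geq1}\fsp(V_i)$, where $\fg_0\subset\fsp(V_0)$ has no element of rank one.

Since $\fg$ is defined over $\bbQ$, the automorphisms of $\bbC$ permute $V_1,\dots,V_m$, and $V_0$ is rational. By (H1), the Hodge circle, being connected, preserves each $V_i$. Therefore
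\begin{equation}\label{eqn:Splitting}
K=\bigoplus_{i\geq0}K_i,\quad K_i=K\cap V_i,\qquad T^*B=\bigoplus_{i\geq0}q(V_i).
\end{equation}
Since $\theta_v$ preserves each $V_i$, the cubic $C$ vanishes whenever two of its arguments lie in different summands.

\emph{Step 2: $C$ vanishes on $K_0$.} Suppose that it does not, at some point $b$. Following a device of Ejiri \cite{Ejiri}, choose a unit vector $\kappa_1\in K_0$ which maximizes the real part of $C(\kappa,\kappa,\kappa)$. The maximum is $c=C(\kappa_1,\kappa_1,\kappa_1)>0$. Let $u\in K_0$ be a unit vector orthogonal to $\kappa_1$ for the Hermitian form. Expand the cubic at $\kappa_1\cos t+u\sin t$ to second order in $t$, and vary the phase of $u$. We get
$$C(\kappa_1,\kappa_1,u)=0,\qquad|C(\kappa_1,u,u)|\leq c/2.$$
By Takagi's normal form for complex symmetric matrices, $\kappa_1$ extends to an orthonormal basis $(\kappa_j)$ of $K_0$ with
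$$C(\kappa_1,\kappa_j,\kappa_l)=c\,s_j\delta_{jl},\qquad s_1=1,\quad0\leq s_j\leq1/2\ \ (j>1).$$
A suitable multiple $\eta$ of $\theta_{\kappa_1^\sharp}$ then satisfies $\eta\kappa_j=s_j\bar\kappa_j$, and vanishes on $\overline K_0$ and on the $V_i$ with $i\geq1$. By (H1), $\eta$ and $\bar\eta$ belong to $\fg_0$. So does $\frac12[[\eta,\bar\eta],\eta]=\eta\bar\eta\eta$, which has the same form as $\eta$, with $s_j^3$ in place of $s_j$. Iterating and passing to the limit, we obtain an element of rank one in $\fg_0$. This is a contradiction.

It follows that $\theta$ vanishes on $V_0$, so $K_0$ is constant. The monodromy on $V_0$ then preserves a lattice and a positive Hermitian form. Hence it is finite, and $\fg_0=0$. On the other hand, for $i\geq1$ the subspace $K_i$ is not constant, because $V_i$ is irreducible.

\emph{Step 3: each $V_i$ is rational.} Put $n_i=\dim K_i$. By (\ref{eqn:Splitting}) there are local coordinates $(J_0,\dots,J_m)$ on $B$, where $J_i$ consists of $n_i$ action functions of cycles in $V_i$. For $\gamma\in V_i$, the closed form $q(\gamma)$ is a combination of the components of $dJ_i$. So its primitive depends only on $J_i$. Consequently
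\begin{equation}\label{eqn:Product}
K_i\ \text{ and }\ C|_{K_i}\ \text{ depend only on }J_i.
\end{equation}

Fix $i\geq1$. Let $Z$ be an irreducible component of the variety of pairs $(b,\kappa)$ with $\kappa\in K_{i,b}$ and $C(\kappa,\kappa,\kappa)=1$. This variety is non-empty and smooth over $B$. Apply Lemma \ref{lem:AS} to the pull-back of $\cV$ and the section $\sigma=\kappa$. By (\ref{eqn:Product}), $Z$ is locally the product of a manifold of dimension $2n_i-1$ with the coordinates $J_j$, $j\neq i$, and $\sigma$ does not depend on these coordinates.

Thus $\nabla\sigma$ has rank less than $2n_i=\dim\fsp(V_i)\kappa$. By part (a) of the lemma, $\fn$ does not contain $\fsp(V_i)$. For $j\geq1$, $j\neq i$, the subspace $K_j$ varies along $D$. By part (b) and (H2), $\fn$ acts non-trivially on $V_j$, so it contains $\fsp(V_j)$. Hence the space of invariants of $\fn$ is $V_0\oplus V_i$. But $\fn$ is the monodromy algebra of an integral local system, so this space is rational. Therefore so is $V_i$.
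\end{proof}

Say that an index $i\geq1$ is \emph{active} if the component of $dH$ in $q(V_i)$ is not identically zero. By the proposition and the minimality of $\cA_H$,
\begin{equation}\label{eqn:Active}
V_H\subset V_0\oplus\bigoplus_{i\ \rm active}V_i.
\end{equation}

\section{Critical arcs}

In this section we assume either 1) or 4). Under 4) we put $V_1=V_H=V$ and $V_0=0$, and the index $1$ is active.

A non-constant holomorphic arc in $B$ is \emph{critical} if there are action functions $a_0,a_1,\dots,a_k$, with $0\leq k\leq n$, such that at every point of the arc:
\begin{itemize}
\item $a_1=\dots=a_k=0$, and $da_1,\dots,da_k$ are linearly independent;
\item $dH-da_0$ is a linear combination of $da_1,\dots,da_k$.
\end{itemize}
In other words, the arc consists of critical points of the restriction of $H-a_0$ to an affine subspace of action space. The cycles of the $a_j$ are arbitrary elements of $V$. The following proposition is the heart of the paper.

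\begin{prop}\label{prop:Critical}
There is a proper algebraic subset $\Delta\subset B$ such that $K_b\cap V_H$ is constant along every critical arc not contained in $\Delta$.
\end{prop}

\begin{proof}
\emph{Step 1: an algebraic parameter space.} Equip $\hat\cV=\mathcal O_B\oplus\cV$ with the algebraic connection
$$\nabla(f,\gamma)=(df-q(\gamma),\nabla\gamma).$$
It is flat. The space $\hat V$ of its local flat sections consists of the pairs formed by an action function and its cycle. We denote such a pair simply by its function. The space $\hat V$ is an extension of $V$ by the constants, on which the monodromy acts trivially.

For $a\in\hat\cV_b$, the value $a(b)$ and the differential $da(b)$ are algebraic functions of $(b,a)$. So the conditions in the definition of a critical arc define a locally closed algebraic subset $R_k$ of the total space of $\hat\cV^{k+1}$. Critical arcs are the projections of the horizontal arcs in $R_k$.

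Fix $k$ and an active index $i$. Let $\Sigma\subset R_k$ be the set of points of horizontal arcs at which the velocity $v\in T_bB$ satisfies $\theta_v|_{V_i}\neq0$. We will show that the projection of $\Sigma$ is not Zariski dense in $B$. This suffices. Take for $\Delta$ the union of the closures of these projections, over all $k$ and $i$. Along a critical arc not contained in $\Delta$, each active $K_i$ is then constant, and so is $K\cap V_H$ by (\ref{eqn:Active}).

Suppose to the contrary that an irreducible component of the Zariski closure of $\Sigma$ dominates $B$. Let $Z$ be a smooth dense Zariski open subset of it which misses the other components. Let $\sigma$ be the tautological section of the pull-back of $\hat\cV^{k+1}$ to $Z$. Shrink $Z$ so that $Z\to B$ is a submersion and $D=\ker\nabla\sigma$ has constant rank.

The set $Z$ contains a point of $\Sigma$. Near this point the corresponding arc stays in $\Sigma$, hence in $Z$, and it is tangent to $D$. So there are a small open set $O\subset Z$, in the classical topology, and a vector field $\zeta$ in $D$ on $O$, whose projection $v$ to $TB$ satisfies
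\begin{equation}\label{eqn:Moves}
\theta_v|_{V_i}\neq0\quad\text{on }O.
\end{equation}

Apply Lemma \ref{lem:AS}, and shrink $O$ so that its conclusions hold on $O$. By part (b), (H2) and (\ref{eqn:Moves}), the ideal $\fn$ acts non-trivially on $V_i$. Its image in $\fg$ is an ideal, which therefore contains $\fsp(V_i)$. By Levi's theorem, $\fn$ has a subalgebra $\fs$ which maps isomorphically onto $\fsp(V_i)$. Note that $\fs\subset[\fn,\fn]$. By complete reducibility, we can choose action functions $I_\gamma\in\hat V$, linear in $\gamma\in V$, such that $\xi I_\gamma=I_{\xi\gamma}$ for all $\xi\in\fs$.

\emph{Step 2: a conservation law.} On $O$ we view $\sigma$ as a holomorphic map
$$z=(b,a_0,\dots,a_k)\mapsto(a_0,\dots,a_k)\in\hat V^{k+1}$$
of constant rank. Shrinking $O$, we may assume that its image is a submanifold and that its fibers are connected. Define holomorphic functions $\mu_j$ on $O$ by $dH=da_0+\sum_{j\geq1}\mu_jda_j$ at $b$, and put
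$$a=a_0+\sum_{j\geq1}\mu_ja_j\in\hat V,\qquad\varphi(z)=H(b)-a_0(b).$$
Consider a tangent vector to $O$, with projection $w\in T_bB$ and with image $(\dot a_0,\dots,\dot a_k)$ under $d\sigma$. Differentiating $a_j(b)=0$ gives $da_j(w)=-\dot a_j(b)$ for $j\geq1$. So the derivative of $\varphi$ along this vector is
\begin{equation}\label{eqn:Variation}
(dH-da_0)(w)-\dot a_0(b)=-\Big(\dot a_0+\sum_{j\geq1}\mu_j\dot a_j\Big)(b).
\end{equation}
In particular $\varphi=\psi\circ\sigma$ for a holomorphic function $\psi$ on $\sigma(O)$.

Let $\xi\in[\fn,\fn]$. By part (a) of Lemma \ref{lem:AS}, the vector $\xi\sigma(z)$ is tangent to $\sigma(O)$. By (\ref{eqn:Variation}), the derivative of $\psi$ along it is $-(\xi a)(b)$. This derivative depends only on the point $\sigma(z)$. Hence
\begin{equation}\label{eqn:Conservation}
(\xi a)(b)\ \text{ is constant on the fibers of }\sigma,\text{ for every }\xi\in[\fn,\fn].
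\end{equation}

Let $\gamma(z)\in V$ be the cycle of $a$, so that $q_b(\gamma(z))=dH(b)$. Define two linear forms on $V_i$, depending on $z$, by
$$\ell(u)=\langle\gamma(z),u\rangle,\qquad I(u)=I_u(b).$$
After shrinking $O$, neither form is ever zero. For $\ell$ this is because $i$ is active, and for $I$ because $q(V_i)\neq0$. Take for $\xi$ the element of $\fs$ lying over $T_u$, where $u\in V_i$. Then $(\xi a)(b)=\ell(u)I(u)$. So the quadratic form $\ell I$ is constant on the fibers of $\sigma$. By unique factorization and continuity, the direction of $I$ is constant on these fibers. Differentiating along $\zeta$, we find a function $c$ on $O$ such that
\begin{equation}\label{eqn:Radial}
q(u)(v)=c\,I_u(b)\qquad\text{for all }u\in V_i.
\end{equation}

\emph{Step 3: the contradiction under condition 1).} If $c=0$ at some point, then $dJ_i(v)=0$ there, and (\ref{eqn:Product}) contradicts (\ref{eqn:Moves}). So $c$ vanishes nowhere. By (\ref{eqn:Radial}), we then have $I_\kappa(b)=0$ for every $\kappa\in K_{i,b}$ and every $b$ in the image of $O$, which is open in $B$.

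Let $\kappa$ be a local section of $K_i$, and differentiate this identity in an arbitrary direction $w$. Since $q(\kappa)=0$, we get $I_{\nabla_w\kappa}(b)=0$. By (\ref{eqn:Symmetry}) and (\ref{eqn:Radial}),
$$q(\nabla_v\kappa)(w)=q(\nabla_w\kappa)(v)=c\,I_{\nabla_w\kappa}(b)=0.$$
So $\nabla_v\kappa\in K$, which contradicts (\ref{eqn:Moves}).

\emph{Step 4: the contradiction under condition 4).} Here $c$ vanishes nowhere because $v\neq0$ and $q$ is surjective. The kernel of $\fn\to\fsp(V)$ is an $\fs$-submodule of ${\rm Hom}(V,\bbC)=V^*$, so it is $0$ or $V^*$. If it is $V^*$, then it lies in $[\fn,\fn]$. In that case (\ref{eqn:Conservation}) shows that $\ell$ is constant on the fibers of $\sigma$. Then $I$ is constant on them too, and $c=0$, which is impossible.

So $\fn=\fs$, and the subspace $\fn\hat V=\{I_\gamma:\gamma\in V\}$ is monodromy invariant. The connection on $\hat\cV$ is an extension of regular connections, so it is regular \cite{DeligneODE}. Hence $I$ extends to an algebraic section of the pull-back of $\cV^*$ to $Z$.

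Apply Lemma \ref{lem:AS} once more, on $Z\times\bbC^*$, to the section $\sigma'=tI$, where $t$ is the coordinate on $\bbC^*$. By (\ref{eqn:Radial}), over $O$ the map $\nabla\sigma'$ has rank $n$, and its kernel contains $\zeta-ct\,\partial_t$. By (\ref{eqn:Moves}) and (H2), the new ideal is non-zero, so it is $\fsp(V)$. Part (a) of the lemma now gives $2g=\dim\fsp(V)I\leq n$. This contradicts $g\geq n$.
\end{proof}

\section{Proof of Theorems \ref{thm:Main} and \ref{thm:Separable}}

All the determinants and ranks in question are analytic on each family of Liouville tori. So for the statements about them it is enough to work near one torus lying over $B$, with the holomorphic extension of $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
(i) The map $q_b$ is a real linear isomorphism from $H_1(\cA_b,\bbR)$ to $T_b^*B$. It takes the real points of $V_H$ onto the Lie algebra of $\cA_{H,b}$. At a Liouville torus the cycle $\nu(b)$ is real, so (\ref{eqn:Frequency}) gives $\nu(b)\in V_H$. By analytic continuation this holds at the nearby complex points too. Thus $\nu(b)$ is the unique point of $L\cap E_b$. In particular, $\nu$ is constant on the fibers of $b\mapsto E_b$.

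Conversely, work near a point outside $\Delta$ where both maps have constant rank. An arc on which $\nu$ has a constant value $\nu_0$ is critical, with $k=0$ and with $a_0$ an action function of $\nu_0$. By Proposition \ref{prop:Critical}, the space $E_b=\nu_0+K_b\cap V_H$ is constant along it. So the two maps have the same local fibers, and hence the same rank.

(ii) Enlarge $\Delta$ so that it contains the zeros of $dH$ and the points where $b\mapsto(H(b),K_b)$ is not an immersion. These are proper algebraic subsets. Since $V_H=V$, Proposition \ref{prop:Critical} now implies:
\begin{equation}\label{eqn:NoArc}
H\text{ is non-constant on every critical arc not contained in }\Delta.
\end{equation}

Consider a small ball in the real action space which avoids $\Delta$. Suppose that the restriction of $H$ to a proper affine subspace has a non-isolated critical point in this ball. By the curve selection lemma, there is a non-constant real analytic arc of such critical points. Its complexification is a critical arc with $a_0=0$, and $H$ is constant on it. This contradicts (\ref{eqn:NoArc}). By Niederman's theorem, $H$ is steep on the ball. For the hypersurface in the statement, take any one which contains the image of $\Delta$ and the values of ${\bf F}$ removed when shrinking $B$.

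Suppose now that the isoenergetic condition fails on an open set. Then there is an arc outside $\Delta$ on which $H$ is constant and $\nu=s\nu_0$, where $\nu_0$ is a constant cycle and $s$ is a non-vanishing function. An action function $a_1$ of $\nu_0$ satisfies $dH=s\,da_1$ at the points of the arc. So $a_1$ is constant on the arc, and we can normalize it to vanish there. The arc is then critical, with $k=1$ and $a_0=0$. This again contradicts (\ref{eqn:NoArc}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Nonresonant}]
If $\cA_H\neq\cA$, then $L\not\subset V_H$, because $q(L)=T^*B$. So $\nu$ takes values in the proper rational subspace $L\cap V_H$ of $L$. By analyticity, the resulting resonance holds on the whole family. If $\cA_H=\cA$, then $E_b$ determines $K_b$. Hence $\var(H)=n$, and both parts of Theorem \ref{thm:Main} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Separable}]
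Arcs in the fibers of $\nu$ are critical with $k=0$, so the first assertion follows from Proposition \ref{prop:Critical}. The proof of Theorem \ref{thm:Main}(ii) used only that proposition and the equality $V_H=V$, so it gives the remaining assertions.
\end{proof}

\section{Asymptotic formula for the periods and proof of Theorem \ref{thm:Equilibrium}}

Assume conditions 1) and 3). Near $p$, write ${\bf F}=\chi(f)$, where $f=(f_1,\dots,f_n)$ lies in a small polydisc $\mathbb D$. Choose an analytic hypersurface $\Theta\subset\mathbb D$ which contains the coordinate hyperplanes, the critical points of $\chi$, and the complement of $\chi^{-1}(B_0)$. For a fixed small $\varepsilon$ and for $f\notin\Theta$, the set
$$U_f=\{x_jy_j=f_j,\ |x_j|<\varepsilon,\ |y_j|<\varepsilon\ \text{ for all }j\}$$
is a product of annuli. It is connected, so it is an open subset of a single fiber $X_b$. This defines a local biholomorphism $\mathbb D\setminus\Theta\to B$. The function $H$ is also a function of $f$, and condition 3) says that $\partial H/\partial f_j(0)\neq0$ for all $j$.

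The core circles of the annuli give single-valued integral cycles $\delta_1,\dots,\delta_n$, which we orient so that $q(\delta_j)=2\pi i\,df_j$. They span a Lagrangian subspace. To see this, recall that the polarization is the Chern class of a line bundle on $X$. The restriction of this bundle to ${\bf F}^{-1}(B_0)$ extends to the smooth variety $M$, and the extension is trivial on a polydisc around $p$. So its Chern class vanishes on $U_f$, and $\langle\delta_j,\delta_l\rangle=0$.

Complete the $\delta_j$ by cycles $\delta_j'$ to a rational symplectic basis, and write $q(\delta_j')=\sum_l\tau_{jl}\,q(\delta_l)$. The matrix $\tau$ is symmetric, and it determines $K_b$. With the right choice of sign, $\Img\tau>0$.

\begin{prop}\label{prop:Asymptotic}
After shrinking $\mathbb D$, there are finitely many pairwise non-proportional non-zero real vectors $e_\alpha\in\bbR^n$ such that
$$\tau(f)=\frac1{2\pi i}\sum_\alpha e_\alpha e_\alpha^t\,\log(e_\alpha\cdot f)+(\text{holomorphic on }\mathbb D).$$
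Every coordinate axis contains one of the $e_\alpha$.
\end{prop}

\begin{proof}
The monodromy over $\mathbb D\setminus\Theta$ fixes the $\delta_j$ and preserves a lattice. So it changes $\tau$ by adding symmetric matrices with entries in $r^{-1}\bbZ$, for a fixed integer $r>0$. For $u\in\bbZ^n$, the function $\exp(2\pi i\,r\,u^t\tau u)$ is therefore single-valued. It is bounded by $1$, so it extends holomorphically to $\mathbb D$, and its zeros lie in $\Theta$.

Let $g_\alpha$ be reduced equations of the irreducible components of the germ of $\Theta$ at $0$. Factor the above functions, taking for $u$ the coordinate vectors and their pairwise sums. Near $0$ we obtain
$$\tau=\frac1{2\pi i}\sum_\alpha N_\alpha\log g_\alpha+(\text{holomorphic}),$$
with real symmetric matrices $N_\alpha$. They are positive semidefinite because $\Img\tau>0$.

The forms $\sum_l\tau_{jl}\,df_l$ are closed. Taking residues along $\{g_\alpha=0\}$, we see that each row of $N_\alpha$ is proportional to $dg_\alpha$ at the general point of this hypersurface. So $N_\alpha=e_\alpha e_\alpha^t$ for a real vector $e_\alpha$. If $e_\alpha\neq0$, then the hypersurface is the hyperplane $e_\alpha\cdot f=0$. Discarding the terms with $e_\alpha=0$ gives the formula.

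Now use the times of the flows of $f_1,\dots,f_n$ as linear coordinates on $X_b$. The Lebesgue volume of $X_b$ is a constant multiple of $\det\Img\tau$. The volume of its open subset $U_f$ is $\prod_j2\pi\log(\varepsilon^2/|f_j|)$. Hence $\Img\tau$ is unbounded near every point of each hyperplane $f_j=0$, and this hyperplane must occur in the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Equilibrium}]
Choose $f^0\in\bbR^n$ with $e_\alpha\cdot f^0\neq0$ for all $\alpha$. By Proposition \ref{prop:Asymptotic}, at the point $f=sf^0$ with $s>0$ small, and for any $v\in\bbC^n$,
$$2\pi i\,(\partial_v\tau)f^0=\frac1s\Big(\sum_\alpha e_\alpha e_\alpha^t\Big)v+O(|v|).$$
The matrix $\sum e_\alpha e_\alpha^t$ is positive definite. So $d\tau$ is injective at this point, and at the nearby points outside $\Theta$. The system therefore has maximal variation.

By the same proposition, the monodromy around $f_j=0$ is $\exp(cT_{\delta_j})$ with $c\neq0$. Hence $T_{\delta_j}\in\fg$. Since this operator has rank one, Proposition \ref{prop:Monodromy} shows that $\delta_j$ lies in one of the $V_i$ with $i\geq1$. The forms $df_j$ are a basis of $T^*B=\bigoplus q(V_i)$. So $V_0=0$, and each $q(V_i)$ is spanned by some of the $df_j$.

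All the coefficients of $dH=\sum(\partial H/\partial f_j)\,df_j$ are non-zero near $0$, so $dH$ has a non-zero component in every $q(V_i)$. The space $V_H$ is a $\fg$-submodule, hence a sum of some of the $V_i$, and $dH\in q(V_H)$. Therefore $V_H=V$. The last assertion of the theorem is Corollary \ref{cor:Nonresonant}.
\end{proof}

\section{Examples}

\emph{The Neumann system.} Consider a point on the sphere $S^n$ in the potential $\frac12\sum\alpha_jx_j^2$, with $\alpha_0<\dots<\alpha_n$. This system is a.c.i.\ \cite{Moser,Mumford}. At the equilibrium $x=(1,0,\dots,0)$, $y=0$, the Uhlenbeck integrals $F_1,\dots,F_n$ have quadratic parts $x_j^2+y_j^2/(\alpha_j-\alpha_0)$. Up to a constant, $H=\frac12\sum(\alpha_j-\alpha_0)F_j$. So Theorem \ref{thm:Equilibrium} applies in every dimension. The system is steep outside an algebraic hypersurface, and it satisfies both KAM conditions almost everywhere on every family of tori.

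\emph{The periodic Toda hierarchy.} On a symplectic leaf, the periodic Toda lattice is a.c.i.\ \cite{AMV}, and it has analytic Birkhoff coordinates at its equilibrium \cite{HK1}. So the same conclusions hold for every real polynomial in the Toda integrals whose frequencies at the equilibrium are all non-zero. By Corollary \ref{cor:Nonresonant}, they hold in fact for every such polynomial with one non-resonant torus.

For the a.c.i.\ tops, Theorem \ref{thm:Equilibrium} likewise reduces all three conditions to a computation of quadratic parts at one equilibrium. See \cite{BF} for the singularities of these systems.

\emph{The geodesic flow on an ellipsoid.} Consider an ellipsoid of dimension $n\geq2$ with distinct squared semi-axes $\alpha_0,\dots,\alpha_n$, and put $Q(x)=\prod(x-\alpha_j)$. By Jacobi's separation of variables (see \cite{Moser}), the actions are, up to constant factors, periods of $y\,dx/Q(x)$ on the curves of genus $n$
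$$y^2=-x\,Q(x)P(x).$$
Here $P$ is a polynomial of degree $n-1$. Its coefficients are the first integrals, and its leading coefficient is $H$. The differential has a single pole, so it has no residue. Its derivatives with respect to the coefficients of $P$ are multiples of $x^jdx/y$, $1\leq j\leq n$. These are independent in cohomology, so $q$ is surjective.

Join one root of $P$ to the $2n$ other finite branch points by arcs which meet only at that root. The corresponding vanishing cycles $\delta_j$ form a basis of $V$, and $\langle\delta_j,\delta_l\rangle=\pm1$ for $j\neq l$. Moving the root around the other branch points shows that $T_{\delta_j}\in\fg$. These operators and their brackets span $S^2V$. So condition 4) holds.

At least three branch points are fixed. By Torelli's theorem, the connected components of the fibers of the period map are therefore the punctured lines $\{sP:s\in\bbC^*\}$. Along such a line, $H$ is proportional to $s$ and $\nu$ to $s^{1/2}$. By Theorem \ref{thm:Separable}, the geodesic flow satisfies the Kolmogorov and isoenergetic conditions almost everywhere, and it is steep outside an algebraic hypersurface.

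\begin{thebibliography}{99}
\small

\bibitem{AMV} M. Adler, P. van Moerbeke and P. Vanhaecke, Algebraic integrability, Painlev\'e geometry and Lie algebras, Springer, 2004.

\bibitem{AC} E. Amerik and S. Cantat, {\it Parabolic automorphisms of hyperk\"ahler manifolds: orbits and Betti maps}, arXiv:2502.01149.

\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, {\it The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020), 161--202.

\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, Mathematical aspects of classical and celestial mechanics, 3rd ed., Springer, 2006.

\bibitem{Barbieri} S. Barbieri, {\it On the algebraic properties of exponentially stable integrable Hamiltonian systems}, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1365--1390.

\bibitem{BC} L. Biasco and L. Chierchia, {\it Singular KAM theory}, arXiv:2309.17041.

\bibitem{BK} R. F. Bikbaev and S. B. Kuksin, {\it On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever}, Lett. Math. Phys. 28 (1993), 115--122.

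\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, {\it A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BF} A. V. Bolsinov and A. T. Fomenko, Integrable Hamiltonian systems: geometry, topology, classification, CRC, 2004.

\bibitem{Borel} A. Borel, Linear algebraic groups, 2nd ed., Springer, 1991.

\bibitem{DeligneODE} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{HodgeII} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Weil} P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DM} R. Donagi and E. Markman, {\it Cubics, integrable systems, and Calabi--Yau threefolds}, arXiv:alg-geom/9408004.

\bibitem{DV} H. Dullin and S. Vu Ngoc, {\it Vanishing twist near focus-focus points}, Nonlinearity 17 (2004), 1777--1785.

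\bibitem{Ejiri} N. Ejiri, {\it Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms}, Proc. Amer. Math. Soc. 84 (1982), 243--246.

\bibitem{Gao} Z. Gao, {\it Generic rank of Betti map and unlikely intersections}, Compos. Math. 156 (2020), 2469--2509.

\bibitem{HK1} A. Henrici and T. Kappeler, {\it Global Birkhoff coordinates for the periodic Toda lattice}, Nonlinearity 21 (2008), 2731--2758.

\bibitem{HK2} A. Henrici and T. Kappeler, {\it Nekhoroshev theorem for the periodic Toda lattice}, Chaos 19 (2009), 033120.

\bibitem{Horozov} E. Horozov, {\it Perturbations of the spherical pendulum and Abelian integrals}, J. Reine Angew. Math. 408 (1990), 114--135.

\bibitem{Ito} H. Ito, {\it Convergence of Birkhoff normal forms for integrable systems}, Comment. Math. Helv. 64 (1989), 412--461.

\bibitem{Knorrer} H. Kn\"orrer, {\it Singular fibres of the momentum mapping for integrable Hamiltonian systems}, J. Reine Angew. Math. 355 (1985), 67--107.

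\bibitem{Moser} J. Moser, {\it Various aspects of integrable Hamiltonian systems}, in: Dynamical systems (Bressanone, 1978), Progr. Math. 8, Birkh\"auser, 1980, 233--289.

\bibitem{Mumford} D. Mumford, Tata lectures on theta II, Birkh\"auser, 1984.

\bibitem{Nekhoroshev} N. N. Nekhoroshev, {\it An exponential estimate of the time of stability of nearly integrable Hamiltonian systems}, Russian Math. Surveys 32 (1977), no. 6, 1--65.

\bibitem{Niederman} L. Niederman, {\it Hamiltonian stability and subanalytic geometry}, Ann. Inst. Fourier 56 (2006), 795--813.

\bibitem{Rink} B. Rink, {\it A Cantor set of tori with monodromy near a focus-focus singularity}, Nonlinearity 17 (2004), 347--356.

\bibitem{Varvak1} E. Varvak, {\it The monodromy of compact Lagrangian fibrations}, arXiv:2504.21740.

\bibitem{Varvak2} E. Varvak, {\it The Mumford--Tate group of a very general Lagrangian fiber}, arXiv:2610.02481.

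\bibitem{Verdier} J.-L. Verdier, {\it Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\bibitem{Vey} J. Vey, {\it Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. 100 (1978), 591--614.

\bibitem{Voisin} C. Voisin, {\it Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, arXiv:1603.04320.

\bibitem{Zung} Nguyen Tien Zung, {\it Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems}, Regul. Chaotic Dyn. 12 (2007), 680--688.

\end{thebibliography}
\end{document}
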